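\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Lower Bound for Testing Coverage Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{coverage function} assigns to each subfamily of $m$ given sets the
weight of its union. Chakrabarty and Huang constructed, for each $k<m$, a set
function that is not coverage, although any fewer than $2^k$ of its values are
matched by some coverage function. Their proof goes through linear programming
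duality.

We construct the matching function directly, by an induction of a few lines
that lowers the degree of a polynomial without changing it on the queried
points. The argument improves $2^k$ to the exact threshold $2^{k+1}-1$, and it
works with weights $3^m$ in place of doubly exponential ones. We also give a
short proof of their reconstruction theorem, and show that their testing lower
bound holds against adaptive algorithms with two-sided error.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A_1,\ldots,A_m$ be subsets of a finite universe $U$ whose elements carry
non-negative weights. The function sending $T\subseteq[m]$ to the total weight
of $\bigcup_{i\in T}A_i$ is a \emph{coverage function}. It is
\emph{succinct} when $U$ has size polynomial in $m$. Such functions are a
standard model of bidders' valuations, and algorithms usually see them only
through value queries.

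Chakrabarty and Huang~\cite{CH12} studied what these queries can reveal. On the
positive side, they recover a coverage function from $O(m|U|)$ of its values.
Their main lower bound~\cite[Theorem~3.1]{CH12} concerns an explicit function
$f^*$, depending on a threshold $k$ and a large weight $N$. This function is not
coverage, but on every family of fewer than $2^k$ sets it agrees with some
coverage function.

Their proof is by contradiction. If no such coverage function exists, Farkas'
lemma gives a dual solution. Passing to a vertex and applying Cramer's rule
shows, for $N>(2^m)!$, that the solution can be taken to vanish on small sets.
An inversion formula and an induction on alternating sums then force the family
to be large. This invites a question.
\begin{quote}
\emph{Can one simply write down a coverage function that matches the queries?}
\end{quote}

One can. The negative part of $f^*$ is a polynomial all of whose monomials have
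degree above $k$. On a small set of points it can be traded for a polynomial of
degree at most $k$, which the positive part of $f^*$ then absorbs. This gives
our main result (Theorem~\ref{thm:main}). It concerns the same function $f^*$,
allows up to $2^{k+1}-2$ queries, and needs only $N\ge3^m$. The whole proof
consists of identity~\eqref{eq:poly}, the immediate direction of
Fact~\ref{fact:char}, and Sections~\ref{sec:lower} and~\ref{sec:absorb}. It
uses no duality, determinants or inversion formula.

The remaining results are complements. The threshold $2^{k+1}-1$ is exact
(Corollary~\ref{cor:cert}). The consequence for testing holds with two-sided
error (Corollary~\ref{cor:test}). Reconstruction can be done greedily, with at
most $m|U|+1$ queries (Theorem~\ref{thm:learn}).

\paragraph{Related Work}
The closest work is~\cite{CH12}, to which the function $f^*$, the $W$-transform
and the $W$-distance are all due. Theorem numbers and comparisons here refer to
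its arXiv version. The journal version~\cite{CH15}, whose full text we have not
compared, announces a function for which $2^{m-1}$ queries are needed. Taking
$k=m-1$ below gives $2^m-1$, that is, every non-empty set. Bhaskar and
Kumar~\cite{BK19} show that deciding whether a partial function extends to a
coverage function is NP-complete, and quote the lower bound from Chakrabarty and
Huang. We know of no proof of that bound by other authors.

Apart from its bound on the coefficients, our Lemma~\ref{lem:lower} is a known
fact. The degree needed to interpolate on a subset of the cube is at most the VC
dimension of the subset, and hence at most the logarithm of its size. Forms of
this appear in work of Babai and Frankl~\cite{BF92}, Gurvits~\cite{Gur97},
Smolensky~\cite{Smo97}, and Moran and Rashtchian~\cite{MR16};
see~\cite[Section~1.1]{DM18} for an account. We prove what we need from scratch,
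by the halving induction familiar from the minimum distance of Reed--Muller
codes~\cite{MS77}, which also keeps the coefficients small. Our contribution is
the observation that this elementary fact gives the lower bound at once.

For the larger class of submodular functions, under Hamming distance, Seshadhri
and Vondr\'ak~\cite{SV11} gave a tester making $2^{O(\sqrt m\log m)}$ queries at
constant distance, and Palit and Yoshida~\cite{PY26} recently proved a lower
bound of $2^{\Omega(\sqrt m)}$. The Hamming distance from $f^*$ to coverage is
bounded from below in~\cite{CH12} under a conjecture on zeros of multilinear
polynomials. We do not address that conjecture.

\subsection{The $W$-transform: Set Functions as Polynomials}\label{sec:poly}

For $T\subseteq[m]$, let $z_T\in\{0,1\}^m$ be the indicator vector of the
\emph{complement} of $T$. At $z_T$, the monomial $x^S:=\prod_{i\in S}x_i$ equals
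$0$ if $S$ meets $T$, and $1$ otherwise. To a multilinear polynomial
$p=\sum_{S\subseteq[m]}w(S)x^S$ we attach the set function
\begin{equation}\label{eq:poly}
f_p(T)\;:=\;p(z_\emptyset)-p(z_T)\;=\sum_{S:\,S\cap T\ne\emptyset}w(S).
\end{equation}
A function on the cube has a unique multilinear expansion. So every set function
$f$ with $f(\emptyset)=0$ equals $f_p$ for some $p$, and $p$ is unique up to its
constant term. The numbers $w(S)$ for $S\ne\emptyset$ are the
\emph{$W$-coefficients} of $f$. The fraction of them that are negative is the
\emph{$W$-distance} of $f$.

\begin{fact}[\cite{CH12}]\label{fact:char}
The function $f_p$ is coverage exactly when $w(S)\ge0$ for all $S\ne\emptyset$.
\end{fact}

\begin{proof}
Call $\{i:u\in A_i\}$ the type of an element $u$. The union
$\bigcup_{i\in T}A_i$ consists of the elements whose type meets $T$. Given
non-negative coefficients, take one element of type $S$ and weight $w(S)$ for
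each $S\ne\emptyset$. The resulting coverage function is~\eqref{eq:poly}.
Conversely, any coverage function has the form~\eqref{eq:poly}, with $w(S)$ the
total weight of the elements of type $S$.
\end{proof}

\section{Reconstructing Coverage Functions Greedily}\label{sec:learn}

This section is independent of the lower bound. The algorithm
of~\cite[Theorem~2.2]{CH12} finds all the positive coefficients together, by
refining a partition of $2^{[m]}$. It is easier to find them one at a time, by
the search for a minimal positive set that is standard in learning monotone DNF
formulas~\cite{Val84,Ang88}. For more general algorithms for sparse set
functions, see~\cite{WAS20,EKPR26}.

\begin{theorem}\label{thm:learn}
If a coverage function $f$ has $n$ positive $W$-coefficients, then they can all
be found with at most $mn+1$ value queries.
\end{theorem}

\begin{proof}
Query $f([m])$. Let $L$ be the list of sets whose coefficients have been found,
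initially empty. Call a non-empty set $S\notin L$ \emph{missing} if $w(S)>0$.
By~\eqref{eq:poly}, the total weight of the missing subsets of a set $Y$ is
\[
R(Y)=f([m])-f([m]\setminus Y)-\sum_{S\in L,\;S\subseteq Y}w(S).
\]
This costs one query, or none if $Y=[m]$. If $R([m])=0$, stop. Otherwise start
from $Y=[m]$ and, for $i=1,\ldots,m$, delete $i$ from $Y$ if
$R(Y\setminus\{i\})>0$. The final $Y$ has a missing subset. Every such subset
contains every $i\in Y$, since otherwise $i$ would have been deleted. So $Y$ is
its own only missing subset, and $w(Y)$ is the already computed value $R(Y)$.
Add $Y$ to $L$ and repeat. There are $n$ rounds of $m$ queries each.
\end{proof}

\section{The Lower Bound}\label{sec:main}

Fix integers $0\le k<m$ and $N\ge3^m$. Following~\cite{CH12}, let $f^*$ be the
set function with $W$-coefficients
\[
w(S)=\begin{cases}N&\text{if }1\le|S|\le k,\\-1&\text{if }|S|>k.\end{cases}
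\]
It is not coverage, by Fact~\ref{fact:char}. In~\cite{CH12} the integer $N$ is
introduced as exceeding $(2m)!$, and the proof takes it to exceed $(2^m)!$.
Either condition implies $N\ge3^m$.

\begin{theorem}\label{thm:main}
Let $\calJ\subseteq2^{[m]}$ contain at most $2^{k+1}-2$ non-empty sets; this
holds in particular if $|\calJ|<2^k$. Then some coverage function agrees with
$f^*$ on $\calJ$. Its $W$-coefficients can be taken to be integers that vanish
for $|S|>k$.
\end{theorem}

A \emph{certificate} for $f^*$ is a family of sets on which it agrees with no
coverage function. The following two corollaries are proved in
Section~\ref{sec:cor}.

\begin{corollary}\label{cor:cert}
The smallest certificate for $f^*$ has exactly $2^{k+1}-1$ sets.
\end{corollary}

\begin{corollary}\label{cor:test}
Let $m\ge4$. Suppose a randomized adaptive algorithm accepts every coverage
function, and rejects every non-negative function of $W$-distance at least
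$1-e^{-m/8}$, each with probability at least $2/3$. Then it makes at least
$2^{\lfloor m/4\rfloor+1}-1$ queries in the worst case.
\end{corollary}

The idea behind the theorem is that a factor $x_m-a$, for the right
$a\in\{0,1\}$, vanishes on at least half of the queried points. Each unit of
degree therefore halves the number of points still to be matched, and after
$k+1$ halvings none are left.

\subsection{Lowering the Degree}\label{sec:lower}

All polynomials in this section are multilinear with integer coefficients. We
write $\norm p$ for the largest absolute value of a coefficient of $p$. The zero
polynomial has degree $-\infty$.

\begin{lemma}\label{lem:lower}
Let $m,d\ge0$ be integers, and let $X\subseteq\{0,1\}^m$ have fewer than $2^d$
points. Every polynomial $p$ in $m$ variables agrees on $X$ with a polynomial
$q$ such that $\deg q<d$ and $\norm q\le3^m\norm p$.
\end{lemma}

\begin{proof}
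We use induction on $m$. If $X$ is empty, take $q=0$. Otherwise $d\ge1$, and if
$m=0$ take $q=p$. For $m\ge1$, let $a$ be a most frequent value of $x_m$ on $X$,
so that $X':=\{x\in X:x_m\ne a\}$ has fewer than $2^{d-1}$ points. Write
\[
p=p_0+(x_m-a)\,p_1,
\]
where $p_0$ is $p$ with $x_m$ set to $a$, and $p_1$ is the coefficient of $x_m$
in $p$. These are polynomials in $x_1,\ldots,x_{m-1}$ with
$\norm{p_0}\le2\norm p$ and $\norm{p_1}\le\norm p$. Apply the induction
hypothesis to the projections of $X$ and $X'$ on the first $m-1$ coordinates. It
gives $q_0$ of degree less than $d$ agreeing with $p_0$ on $X$, and $q_1$ of
degree less than $d-1$ agreeing with $p_1$ on $X'$. Then
\[
q:=q_0+(x_m-a)\,q_1
\]
has degree less than $d$. It agrees with $p$ on $X$, because $x_m-a$ vanishes on
$X\setminus X'$. Its coefficients are those of $q_0-aq_1$ and those of $q_1$, so
$\norm q\le\norm{q_0}+\norm{q_1}\le3^{m-1}(2+1)\norm p$.
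\end{proof}

\subsection{The Consistent Coverage Function}\label{sec:absorb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $f^*=f_{r-p}$, where $r=N\sum_{|S|\le k}x^S$ and $p=\sum_{|S|>k}x^S$.
The set $X=\{z_T:T\in\calJ\}\cup\{z_\emptyset\}$ has fewer than $2^{k+1}$
points. By Lemma~\ref{lem:lower}, $p$ agrees on $X$ with some $q$ of degree at
most $k$ with $\norm q\le3^m\le N$. So $r-q$ has degree at most $k$ and
non-negative integer coefficients, and $f_{r-q}$ is a coverage function. Since
$r-q=r-p$ on $X$, identity~\eqref{eq:poly} gives $f_{r-q}=f^*$ on $\calJ$.
\end{proof}

\section{Certificates and Testers}\label{sec:cor}

We first show that Theorem~\ref{thm:main} cannot allow even one more query.

\begin{proof}[Proof of Corollary~\ref{cor:cert}]
Theorem~\ref{thm:main} rules out smaller certificates. Fix $K\subseteq[m]$ of
size $k+1$. For any $f$ with $W$-coefficients $w$, identity~\eqref{eq:poly} gives
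\[
\sum_{\emptyset\ne T\subseteq K}(-1)^{|T|+1}f(T)
=\sum_{S\ne\emptyset}w(S)\sum_{T\subseteq K\setminus S}(-1)^{|T|}
=\sum_{S\supseteq K}w(S).
\]
Both steps use that $\sum_{T\subseteq B}(-1)^{|T|}=0$ for $B\ne\emptyset$. The
right side is negative for $f^*$ and non-negative for every coverage function.
So the $2^{k+1}-1$ non-empty subsets of $K$ form a certificate.
\end{proof}

A tester that never rejects a coverage function must see a certificate before it
rejects $f^*$. For such testers the lower bound is immediate from
Theorem~\ref{thm:main}. To allow two-sided error, we add a random coverage
function to the input. Hiding a bounded shift under geometric noise is a device
familiar from differential privacy~\cite{GRS09}; a shift is also masked by
random values in~\cite{PY26}.

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Take $k=\lfloor m/4\rfloor\ge1$ and $N=3^m$. Let $\calG$ be the set of coverage
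functions whose $W$-coefficients are integers and vanish for $|S|>k$. Every
non-empty $T$ meets a singleton, so $f^*(T)\ge N-2^m>0$. Thus $f^*+g$ is
non-negative for each $g\in\calG$. Its coefficients for $|S|>k$ all equal $-1$,
so its $W$-distance is at least $1-e^{-m/8}$, by Hoeffding's bound
$\Pr[\mathrm{Bin}(m,1/2)\le m/4]\le e^{-m/8}$.

For each of the finitely many families $\calJ$ of at most $2^{k+1}-2$ sets, use
Theorem~\ref{thm:main} to fix $h_\calJ\in\calG$ agreeing with $f^*$ on $\calJ$.
Draw $g\in\calG$ by choosing its coefficients for $1\le|S|\le k$ independently,
each equal to $t\ge0$ with probability $(1-\rho)\rho^t$. Let $\mu$ be the law of
$g$. The coefficients of $h_\calJ$ sum to $h_\calJ([m])$. So if $\rho<1$ is close
enough to $1$, then
\begin{equation}\label{eq:shift}
\mu(g+h_\calJ)=\rho^{\,h_\calJ([m])}\mu(g)\ge\tfrac34\,\mu(g)
\qquad\text{for all $g$ and $\calJ$.}
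\end{equation}

Consider a deterministic algorithm making at most $2^{k+1}-2$ queries. Let
$\calJ(g)$ be the family it queries on input $f^*+g$, and put
$\phi(g):=g+h_{\calJ(g)}\in\calG$. The inputs $\phi(g)$ and $f^*+g$ agree on
$\calJ(g)$, so the algorithm runs identically on them. In particular $\phi$ is
injective: running the algorithm on $\phi(g)$ reveals $\calJ(g)$, and hence $g$.
Summing~\eqref{eq:shift} over those $g$ for which $f^*+g$ is rejected gives
\[
\Pr[\,g\text{ is rejected}\,]\;\ge\;\tfrac34\Pr[\,f^*+g\text{ is rejected}\,].
\]
By averaging over the coins, this also holds for randomized algorithms with the
same query bound. For an algorithm as in the statement, the left side would be
at most $1/3$ and the right side at least $1/2$, a contradiction.
\end{proof}

\end{document}
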